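\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{construction}[theorem]{Construction}
\newenvironment{proofclaim}[1][Proof of claim]{\begin{proof}[#1]}{\end{proof}}
\newcommand{\eps}{\varepsilon}

\title{Oriented discrepancy and the independence number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a Hamiltonian graph $G$, let $b(G)$ be the least integer such that every orientation of $G$ has a Hamilton cycle with at most $b(G)$ backward edges. Freschi and Lo proved that $b(G)\le n-\delta(G)$ for $n$-vertex Dirac graphs. Gishboliner, Krivelevich and Michaeli proved that $b(G)=o(n)$ for random graphs above the Hamiltonicity threshold.

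We show that $b(G)$ is governed by the independence number $\alpha$. For random graphs, $b(G)=(1+o(1))\alpha$ all the way down to the Hamiltonicity threshold. If $\delta(G)\ge(1/2+\eps)n$ and $\log n\ll\alpha\ll n$, then $b(G)\le(2-\delta(G)/n+o(1))\alpha$, and this factor is best possible. Every Hamiltonian graph satisfies $\alpha\le b(G)\le66\alpha^3$. The two sharp bounds rest on a common strengthening of classical theorems of Gallai--Milgram and P\'osa: every oriented graph can be partitioned into at most $\alpha$ possibly degenerate cycles with at most $\alpha$ backward edges in total.
\end{abstract}

\maketitle

\section{Introduction}

A condition that forces one Hamilton cycle usually forces a great variety of them. The standard example is Dirac's condition~\cite{Dirac}, that a graph on $n\ge3$ vertices has minimum degree at least $n/2$. Discrepancy problems measure this variety: an adversary labels the edges, and we look for a Hamilton cycle on which the labels are as unbalanced as possible. For two colours, the relevant minimum degree threshold was found by Balogh, Csaba, Jing and Pluh\'ar~\cite{BCJP}.

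Gishboliner, Krivelevich and Michaeli~\cite{GKM} introduced the version in which the adversary orients the edges. Given a cycle $C$ in an oriented graph and a direction of traversal, write $\sigma^-(C)$ for the number of edges traversed against their orientation. For a Hamiltonian graph $G$, let $b(G)$ be the least integer such that every orientation of $G$ has a Hamilton cycle $C$ with $\sigma^-(C)\le b(G)$. The following extension of Dirac's theorem was conjectured in~\cite{GKM} and proved by Freschi and Lo.

\begin{theorem}[\cite{FL}]\label{thm:FL}
If $G$ is a graph on $n\ge3$ vertices with $\delta(G)\ge n/2$, then $b(G)\le n-\delta(G)$.
\end{theorem}

Ore-type analogues are studied in~\cite{Ai,Chang}. For random graphs the following is known, where \emph{whp} means with probability tending to $1$.

\begin{theorem}[\cite{GKM}]\label{thm:GKM}
If $p\ge(\log n+\log\log n+\omega(1))/n$, then whp $b(G(n,p))=o(n)$.
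\end{theorem}

The sharpness of Theorem~\ref{thm:FL} comes from an orientation in~\cite{GKM} that makes sense in any graph.

\begin{construction}\label{con:lower}
Take a largest independent set $I$ of $G$. Orient all edges meeting $I$ away from $I$, and orient the other edges arbitrarily.
\end{construction}

A Hamilton cycle enters each vertex of $I$ along a backward edge, so $b(G)\ge\alpha(G)$. However, $\alpha(G)$ is typically far smaller than the upper bounds above. For $G(n,2/3)$, for instance, these results only place $b(G)$ between $\Omega(\log n)$ and $o(n)$. Upper bounds in terms of $\alpha(G)$ alone appear to be known only for $\alpha(G)\le2$: Gerke, Guo, Gutin, Hao, Veeranonchai and Yeo~\cite{Gerke} recently proved that $b(G)\le5$ in this case.

We show that the independence number is the parameter that controls $b(G)$. Our starting point is an exact result for all oriented graphs. The Gallai--Milgram theorem~\cite{GM} partitions the vertices of an oriented graph $G$ into at most $\alpha(G)$ directed paths. A theorem of P\'osa~\cite{Posa} partitions them into at most $\alpha(G)$ cycles, where orientations are ignored and single vertices and edges count as \emph{degenerate cycles}. We prove that both can be achieved at once. A \emph{cycle partition} is a partition of $V(G)$ into possibly degenerate cycles, each with a direction of traversal. The \emph{weight} of a cycle is $w(C):=\max\{1,\sigma^-(C)\}$, and degenerate cycles have weight $1$.

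\begin{theorem}\label{thm:main}
Every oriented graph $G$ has a cycle partition and an independent set that contains at least $w(C)$ vertices of each cycle $C$ of the partition. In particular, the total weight of the partition is at most $\alpha(G)$.
\end{theorem}

Counting the cycles gives P\'osa's theorem. Cutting each cycle $C$ into $w(C)$ directed paths gives the Gallai--Milgram theorem.

As a first application, we replace the bound of Theorem~\ref{thm:GKM} by an asymptotic formula.

\begin{theorem}\label{thm:random}
Let $p\ge(\log n+\log\log n+\omega(1))/n$ be bounded away from $1$. Then whp $G=G(n,p)$ satisfies
\[
b(G)=(1+o(1))\alpha(G)=(2+o(1))\frac{\log(np)}{-\log(1-p)}.
\]
\end{theorem}

Next we turn to the setting of Theorem~\ref{thm:FL}.

\begin{theorem}\label{thm:dirac}
For every $\eps>0$ there are $\gamma,K>0$ such that every graph $G$ on $n\ge3$ vertices with $\delta(G)\ge(1/2+\eps)n$ satisfies the following.
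\begin{enumerate}[label={\rm(\roman*)}]
\item $b(G)\le2\alpha(G)+K$.
\item If $\alpha(G)\le\gamma n$, then $b(G)\le\big(2-\frac{\delta(G)}n+\eps\big)\alpha(G)+K\log n$.
\end{enumerate}
\end{theorem}

One might expect the factor in (ii) to be $1$, as it is for random graphs. In fact $2-\delta(G)/n$ is best possible at every density.

\begin{construction}\label{con:sharp}
Fix integers $1\le q<r/2$. Take disjoint cliques $Q_1,\dots,Q_a$ of order $r$ and a clique $X$ of order $n-ar$. In each clique, distribute the labels $0,\dots,r-1$ as evenly as possible. Join a vertex of $Q_1\cup\dots\cup Q_a$ labelled $i$ to a vertex of $X$ labelled $j$ whenever $(j-i)\bmod r\ge q$. Orient each edge towards its larger label, breaking ties arbitrarily.
\end{construction}

Indeed, say that moving from label $i$ to label $j$ \emph{advances} by $(j-i)\bmod r\in\{0,\dots,r-1\}$. The total advance along a Hamilton cycle $C$ is $r$ times the number of moves to a smaller label, so it is at most $r\sigma^-(C)$. Every move to a vertex of $Q_h$ advances by at least $1$, and every move from $Q_h$ to $X$ advances by at least $q$. Hence $\sigma^-(C)\ge(1+q/r)a$. On the other hand, $a\le\alpha(G)\le a+1$, and $\delta(G)=(1-q/r+o(1))n$ if $a=o(n)$.

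Finally, we bound $b(G)$ in terms of $\alpha(G)$ whenever $b(G)$ is defined.

\begin{theorem}\label{thm:general}
Let $G$ be a Hamiltonian graph on $n$ vertices.
\begin{enumerate}[label={\rm(\roman*)}]
\item $b(G)\le66\alpha(G)^3$.
\item If $\delta(G)\ge\eps n$, then $b(G)\le K\alpha(G)$, where $K$ depends only on $\eps>0$.
\end{enumerate}
\end{theorem}

Part (i) extends the bound of~\cite{Gerke}, with a larger constant, to all independence numbers. Part (ii) determines $b(G)$ up to an absolute constant factor for every graph satisfying Dirac's condition.

\subsection{Notation}

In an oriented graph $G$, the edge directed from $x$ to $y$ is denoted by $xy$. Adjacency, neighbourhoods $N(v)$, degrees, connectivity and $\alpha:=\alpha(G)$ refer to the underlying graph. We write $V:=V(G)$.

Every path and cycle carries a direction of traversal. A \emph{step} is an ordered pair $(x,y)$ such that $y$ follows $x$; we then write $y=x^+$ and $x=y^-$. A cycle on one vertex $v$ has the single step $(v,v)$, and a cycle on two vertices has two steps. For equal or adjacent $x,y$, the \emph{cost} $c(x,y)$ is $0$ if $xy\in E(G)$ and $1$ otherwise. The cost of a collection of paths and cycles is the sum of the costs of its steps. For a single path or cycle we denote it by $\sigma^-$. The \emph{ends} of a path are its first and last vertex, counted separately even if they coincide.

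In a hierarchy of constants, $x\ll y$ means that $x$ is sufficiently small in terms of $y$. We use Chernoff bounds as in~\cite{JLR}.

\section{Proof of Theorem~\ref{thm:main}}

We first describe the idea. We place tokens on a cycle partition so that each cycle $C$ holds at least $w(C)$ of them. If two tokens are adjacent, we slide one back along its cycle, much as in the proof of the Gallai--Milgram theorem, and record the edge responsible. If this never stops, some of the recorded edges can be exchanged into the partition to save a token. This resembles the detection of a negative cycle in the Bellman--Ford algorithm. The difficulty is that the exchange could create directed cycles that hold no token. We prevent this by maintaining a linear order of the vertices. Measuring cycles against an order is an idea of Bessy and Thomass\'e~\cite{BT}; here the order changes at every move.

\begin{proof}[{\bf Proof of Theorem~\ref{thm:main}}]
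We view a cycle partition as a permutation $\pi$ of $V$ such that $\pi(v)$ is always equal or adjacent to $v$. Consider such a $\pi$ together with a linear order $<$ on $V$, a function $\lambda:V\to\mathbb Z$ and a set $T\subseteq V$ of \emph{tokens}. For equal or adjacent $u,v$, put
\[
c_\lambda(u,v):=c(u,v)+\lambda(u)-\lambda(v).
\]
Then $c_\lambda(v,v)=1$, and $c_\lambda(u,v)+c_\lambda(v,u)=1$ for adjacent $u,v$. Call $(u,v)$ \emph{free} if $u<v$ and $c_\lambda(u,v)\le0$. Call it \emph{legal} if it is free, or if $u\in T$ and $c_\lambda(u,v)\le1$. We say that $(\pi,<,\lambda,T)$ is a \emph{state} if every step of $\pi$ is legal.

In a state, every cycle $C$ of $\pi$ has a step $(u,v)$ with $u\ge v$, and so contains a token. Summing $c_\lambda$ over its steps gives $\sigma^-(C)\le|T\cap V(C)|$. Hence $w(C)\le|T\cap V(C)|$, and it suffices to find a state in which $T$ is independent. Suppose that there is none.

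States exist, as we may take $\pi$ to be the identity and $T=V$. Call a state \emph{optimal} if $|T|$ is minimum. In an optimal state,
\begin{equation}\label{eq:opt}
\text{no step $(u,\pi(u))$ with $u\in T$ is free,}
\end{equation}
since otherwise $u$ could be removed from $T$.

\begin{claim}\label{clm:exists}
In every optimal state there are adjacent tokens $u,v$ with $c_\lambda(u,v)\le0$ such that $p:=\pi^{-1}(v)$ satisfies $p=v$ or $c_\lambda(p,v)\le0$.
\end{claim}

\begin{proofclaim}
Let $X$ be the set of tokens $v$ for which some adjacent token $u$ has $c_\lambda(u,v)\le0$. As $T$ is not independent, $X\neq\emptyset$. If the claim fails, then for every $v\in X$ the vertex $p=\pi^{-1}(v)$ satisfies $p\ne v$ and $c_\lambda(p,v)\ge1$. Legality gives $p\in T$ and $c_\lambda(p,v)=1$. Thus $c_\lambda(v,p)=0$ and $p\in X$.

It follows that $X$ contains a whole cycle of $\pi$, on at least two vertices, all of whose steps have $c_\lambda=1$. Reversing this cycle gives an optimal state in which all its steps have $c_\lambda=0$. One of them goes up in the order, contradicting~\eqref{eq:opt}.
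\end{proofclaim}

Given $u,v,p$ as in Claim~\ref{clm:exists}, the \emph{move at $v$ with witness $u$} decreases $\lambda(v)$ by $1$, makes $v$ the smallest vertex in the order, and replaces $T$ by $(T\setminus\{v\})\cup\{p\}$. It does not change $\pi$.

\begin{claim}\label{clm:move}
The move produces an optimal state in which $(u,v)$ is legal, and $p\ne u$. Every legal pair $(x,y)$ with $y\ne v$ remains legal, and is free after the move if $x=p$.
\end{claim}

\begin{proofclaim}
Let $(x,y)$ be legal with $y\neq v$. If $x\ne v$, then $c_\lambda(x,y)$ and the relative order of $x,y$ are unchanged, and $x$ does not lose a token. If $x=v$, then after the move $c_\lambda(v,y)\le0$ and $v<y$, so the pair is free. After the move, $u$ and $p$ are tokens and $c_\lambda(u,v),c_\lambda(p,v)\le1$. So these two pairs are legal too, and we have a state.

The number of tokens cannot have dropped. Hence either $p=v$ or $p$ was not a token, and in particular $p\ne u$. If $p$ was not a token, then every legal pair $(p,y)$ with $y\ne v$ was free and stays free.
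\end{proofclaim}

Starting from an optimal state, perform an infinite sequence of moves. At any time, let $f(y)$ be the witness of the latest move at $y$, if there has been one. By Claim~\ref{clm:move}, the pair $(f(y),y)$ is always legal.

\begin{claim}\label{clm:cycle}
At some time, the partial map $\pi\circ f$ has a cycle.
\end{claim}

\begin{proofclaim}
Let $U\ne\emptyset$ be the set of vertices at which infinitely many moves are made. A vertex $y$ receives a token only from a move at $\pi(y)$, so $\pi(U)\subseteq U$. The function $\lambda$ tends to $-\infty$ on $U$ and is eventually constant elsewhere. Legality gives $\lambda(f(y))\le\lambda(y)+1$, so eventually $f(U)\subseteq U$. Then $\pi\circ f$ maps the finite set $U$ into itself.
\end{proofclaim}

Stop after the first move that gives $\pi\circ f$ a cycle, and let $W$ be the vertex set of this cycle. If that move was at $v$, then $v\in W$. Since $f$ maps $W$ bijectively onto $\pi^{-1}(W)$, we obtain a permutation $\pi'$ by setting $\pi'(f(y)):=y$ for $y\in W$ and $\pi':=\pi$ elsewhere. All steps of $\pi'$ are legal, so $(\pi',<,\lambda,T)$ is an optimal state.

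Let $p:=\pi^{-1}(v)$, which is now a token, and take $y\in W$ with $f(y)=p$. By Claim~\ref{clm:move}, $f(v)\ne p$, so $y\ne v$. Hence $(p,y)$ was legal before the last move and is free after it. As $\pi'(p)=y$, this contradicts~\eqref{eq:opt}.
\end{proof}

The advantage of cycles over paths is that we can choose where to open them.

\begin{lemma}\label{lem:open}
Let $C$ be a possibly degenerate cycle and let $g:V(C)\to\mathbb Z$. Then $C$ has a step $(t,s)$ whose deletion leaves a path $P$ from $s$ to $t$ with $\sigma^-(P)+1+g(s)-g(t)\le w(C)$.
\end{lemma}

\begin{proof}
If $g$ is constant, delete a step of maximum cost. Otherwise, delete a step $(t,s)$ with $g(s)<g(t)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:random}}

Theorem~\ref{thm:main} may give as many as $\alpha$ cycles, so almost all of them must be joined at no cost. Let $t$ be the last vertex of one path and $s$ the first vertex of another. If a third path has a step $(z,y)$ with $ty,zs\in E(G)$, then replacing $(z,y)$ by $(t,y)$ and $(z,s)$ saves a path and adds no backward edge. We will find such steps when $s$ has a slightly larger proportion of in-neighbours than $t$, and Lemma~\ref{lem:open} lets us open the cycles accordingly. The few paths that remain are joined through a reserved set of $o(\alpha)$ vertices.

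We need two tools. An $N$-vertex graph with $N\ge3$ is a \emph{$C$-expander} if every set $X$ with $|X|<N/2C$ has at least $C|X|$ neighbours outside $X$, and there is an edge between any two disjoint sets of size at least $N/2C$. The following form of the theorem of Dragani\'c, Montgomery, Munh\'a Correia, Pokrovskiy and Sudakov is given in the concluding section of their paper.

\begin{theorem}[\cite{DMMPS}]\label{thm:expander}
For every sufficiently large $C$, any two vertices of a $C$-expander are joined by a Hamilton path.
\end{theorem}

The second tool is due to Feldman, Friedman and Pippenger. We include its short proof.

\begin{lemma}[\cite{FFP}]\label{lem:FFP}
Consider a bipartite graph with a part $A$ such that $|N(X)|\ge2|X|$ for all $X\subseteq A$ with $|X|\le2r$. Then there is a non-empty family of \emph{safe} matchings, closed under taking subsets, such that every safe matching with fewer than $r$ edges extends by one edge to a safe matching covering any given uncovered $a\in A$.
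\end{lemma}

\begin{proof}
Call $M$ safe if $f_M(X):=|N(X)\setminus V(M)|-|X\setminus V(M)|\ge0$ for all $X\subseteq A$ with $|X|\le2r$. The empty matching is safe, and deleting an edge of $M$ does not decrease $f_M$.

Let $M$ be safe with $|M|<r$. Call $X$ tight if $|X|\le2r$ and $f_M(X)=0$. As $f_M(X)\ge|X|-|M|$, tight sets have size less than $r$. Since $f_M$ is submodular, the union of two tight sets is therefore tight. Let $Z$ be the union of all tight sets avoiding $a$. As $f_M(Z\cup\{a\})\ge0$, the vertex $a$ has an uncovered neighbour $a'\notin N(Z)$. Adding $aa'$ decreases $f_M(X)$, by one, only if $a\notin X$ and $a'\in N(X)$. No such $X$ is tight.
\end{proof}

Fix $C$ as in Theorem~\ref{thm:expander} and an integer $D\ge\max\{40,C+1\}$. Put
\[
d:=np,\qquad K:=\frac{\log d}{\sqrt{\log\log d}},\qquad m:=\lceil\sqrt K/p\rceil.
\]
Fix disjoint vertex sets $W_1,W_2$ of size $\lceil K/p\rceil$, and let $W:=W_1\cup W_2$. A vertex is \emph{small} if its degree is less than $d/100$. Let $e(X,Y)$ count the adjacent pairs in $X\times Y$.

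\begin{lemma}\label{lem:gnp}
There is $c_0>0$, and for every $\eps>0$ there is $K_0\ge1$, such that whp $G(n,p)$ has the following properties.
\begin{enumerate}[label={\rm(P\arabic*)}]
\item\label{P1} The minimum degree is at least $2$. There are $o(1/p)$ small vertices, and any two are at distance at least $5$. Every vertex has at most $d/1000$ neighbours in $W$.
\item\label{P2} If $|X|\ge K_0/p$, then $\big|e(X,Y)-p|X||Y|\big|\le\eps d|X|$ for all $Y$.
\item\label{P3} If $|X|\le1/p$ and every vertex of $X$ has at least $d/400$ neighbours in $Y$, then $|Y|\ge c_0d|X|$.
\item\label{P4} If $|X|\le Dm$ and every vertex of $X$ has at least $K/4$ neighbours in $Y\subseteq W$, then $|Y|\ge D|X|$.
\item\label{P5} There is an edge between any two disjoint $m$-subsets of $W$.
\item\label{P6} There is $W'\subseteq W$ with $|W\setminus W'|<m$ such that all vertices of $W'$, and all but $o(n)$ other vertices, have at least $K/3$ neighbours in each of $W'\cap W_1$ and $W'\cap W_2$.
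\end{enumerate}
\end{lemma}

\begin{proof}
The minimum degree bound is classical. A vertex is small with probability at most $e^{-0.9d}$. So whp there are at most $\sqrt n$ small vertices, and none if $d\ge2\log n$. The expected number of paths of length at most $4$ between two small vertices is $O(nd^4e^{-1.8d})=o(1)$. A vertex has more than $d/1000$ neighbours in $W$ with probability at most $(3000eK/d)^{d/1000}=o(1/n)$. This proves \ref{P1}.

A given pair $X,Y$ violates \ref{P2} with probability $e^{-\Omega(\eps^2K_0n)}$, and there are at most $4^n$ pairs.

For \ref{P3}, let $|X|=x$ and enlarge $Y$ to size $zn=\lfloor c_0dx\rfloor$, so that $z\le c_0$. If $c_0$ is small, the probability of a violation with this $x$ is at most
\[
n^x(e/z)^{c_0dx}(800ez)^{dx/800}\le n^xe^{-2dx}\le n^{-x}.
\]
For \ref{P4}, put $z:=xp/K=O(K^{-1/2})$. The corresponding probability is at most
\[
\binom nx\binom{|W|}{Dx}(8eDz)^{Kx/8}\le\big(dz^{-D-1}(8eDz)^{K/8}\big)^x\le\big(dK^{-K/20}\big)^x.
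\]
Since $K\log K=\omega(\log d)$, both bounds sum to $o(1)$ over $x\ge1$. Property \ref{P5} fails with probability at most $(3e\sqrt K)^{2m}e^{-pm^2}=o(1)$.

For \ref{P6}, repeatedly delete from $W$ a vertex with fewer than $K/3$ remaining neighbours in $W_1$ or in $W_2$. Let $W'$ be what is left. Suppose that at least $m$ vertices are deleted, and let $Z$ consist of the first $m$. Then $e(Z',W_i\setminus Z)<K|Z'|/3$ for some $i$ and some $Z'\subseteq Z$ with $|Z'|\ge m/2$. This has probability at most $2(6e\sqrt K)^me^{-Km/10}=o(1)$. Finally, $W'$ depends only on the edges inside $W$. Given these edges, and given $|W\setminus W'|<m$, a vertex outside $W$ has too few neighbours with probability at most $2e^{-K/5}=o(1)$. Markov's inequality completes the proof.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:random}}]
The formula for $\alpha$ is classical (see~\cite[Chapter 7]{JLR}). It gives $|W|=o(\alpha)$, $1/p=o(\alpha)$ and $\alpha=o(n)$. Fix an integer $L\ge2$ and put $\eps:=1/(10L)$. Let $G$ be any orientation of a graph satisfying these estimates and \ref{P1}--\ref{P6}. By Construction~\ref{con:lower}, it suffices to find a Hamilton cycle of cost at most $(1+2/L+o(1))\alpha$. Implicit constants may depend on $L$.

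For each small vertex, choose a three-vertex path with that vertex in the middle. By \ref{P1}, these \emph{protected} paths are disjoint, and every vertex has at most three neighbours in their union $Z$. Put
\[
R_i:=(W'\cap W_i)\setminus Z,\qquad R:=R_1\cup R_2,\qquad V':=V\setminus(R\cup Z),\qquad N'(v):=N(v)\cap V'.
\]
Every vertex $v$ that is not small has $|N'(v)|\ge d/200$. Call a vertex \emph{good} if it has at least $K/4$ neighbours in each of $R_1$ and $R_2$, and \emph{bad} otherwise. All vertices of $R$ are good, and the set $B$ of bad vertices has size $o(n)$. Let $k:=10L\lceil K_0/p\rceil$.

\begin{claim}\label{clm:link}
Consider a partition of $V'$ into at most $\alpha$ paths, a set $T$ of $k$ last vertices and a set $S$ of $k$ first vertices. Let $a,a'\in[0,1]$ with $a+a'\ge1+1/L$. Suppose that we are given sets $O_t\subseteq N'(t)$ with $|O_t|\ge a|N'(t)|$ for $t\in T$, and $I_s\subseteq N'(s)$ with $|I_s|\ge a'|N'(s)|$ for $s\in S$. Then the number of paths can be reduced by one by replacing some step $(z,y)$ with $(t,y)$ and $(z,s)$, where $t\in T$, $s\in S$, $y\in O_t$ and $z\in I_s$.
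\end{claim}

\begin{proofclaim}
Let $T'$ consist of the $\eps k$ vertices of $T$ whose paths are shortest, and define $S'$ likewise. The paths meeting $T'\cup S'$ cover at most $2\eps n$ vertices. Let $Y:=\bigcup_{t\in T'}O_t$. By \ref{P2},
\[
p|T'||Y|+\eps d|T'|\ge e(T',Y)\ge a\,e(T',V')\ge(a-2\eps)d|T'|,
\]
so $|Y|\ge(a-3\eps)n$. Similarly, $Y':=\bigcup_{s\in S'}I_s$ has size at least $(a'-3\eps)n$. Hence at least $|Y|+|Y'|-2\alpha-n>2\eps n$ steps $(z,y)$ have $y\in Y$ and $z\in Y'$. One of them lies on a path avoiding $T'\cup S'$, and so the corresponding replacement creates no cycle.
\end{proofclaim}

Note that this operation uses up the ends $t$ and $s$, and leaves all other ends as they are.

\begin{claim}\label{clm:few}
There is a partition of $V'$ into fewer than $k$ paths of total cost at most $(1+2/L)\alpha+O(1/p)$.
\end{claim}

\begin{proofclaim}
Apply Theorem~\ref{thm:main} to $G[V']$ and divide the cycles into groups $1,\dots,L$ whose sizes differ by at most one. Let $g_j(v):=1$ if fewer than $(j/L)|N'(v)|$ vertices of $N'(v)$ are in-neighbours of $v$, and $g_j(v):=0$ otherwise. Open each cycle $C$ of group $j$ by Lemma~\ref{lem:open} with $g=g_j$. This gives a path $P$ from $s$ to $t$ with
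\begin{equation}\label{eq:budget}
\sigma^-(P)+g_j(s)+(1-g_j(t))\le w(C).
\end{equation}
If $g_j(t)=1$, let $O_t$ be the set of out-neighbours of $t$ in $V'$; otherwise let $O_t:=N'(t)$. If $g_j(s)=0$, let $I_s$ be the set of in-neighbours of $s$ in $V'$; otherwise let $I_s:=N'(s)$. Then $|O_t|\ge(1-j/L)|N'(t)|$ and $|I_s|\ge(j/L)|N'(s)|$. A step from $t$ to $O_t$ costs at most $1-g_j(t)$, and a step from $I_s$ to $s$ costs at most $g_j(s)$.

For each $j<L$, apply Claim~\ref{clm:link} to unused last vertices of group $j$ and unused first vertices of group $j+1$, for as long as there are $k$ of each. By~\eqref{eq:budget}, the total cost stays at most $\alpha$. Counting last vertices shows that at most $\lceil\alpha/L\rceil+Lk$ paths remain. Now apply Claim~\ref{clm:link} with $a=a'=1$ until fewer than $k$ paths remain. Each of these applications costs at most $2$.
\end{proofclaim}

Next we make all ends good. We use rotations between different paths (compare~\cite{DMMPS}), taking care never to reverse a segment.

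\begin{claim}\label{clm:good}
There is a partition of $V\setminus R$ into $O(1/p)$ paths with good ends, of total cost at most $(1+2/L)\alpha+O(1/p)$.
\end{claim}

\begin{proofclaim}
Let $\ell:=\lfloor\eta d\rfloor$ for a sufficiently small constant $\eta>0$, and take the paths from Claim~\ref{clm:few}. While one of them has more than $2\ell$ vertices, delete its $i$th step for some $\ell<i\le2\ell$, choosing a step between two good vertices if possible. We make at most $n/\ell$ cuts. The ranges from which they are chosen are disjoint, so at most $2|B|/\ell=o(1/p)$ cuts create a bad end. Call the resulting paths \emph{blocks}. The blocks and the protected paths partition $V\setminus R$ into $O(1/p)$ paths with at most $5k$ bad ends.

Let $B'$ consist of the bad vertices of $V'$ together with their predecessors and successors in the blocks. Let $X_0$ be the set of vertices with at least $d/400$ neighbours in $B'$. As $|B'|=o(n)$, \ref{P3} gives $|X_0|\le1/p\le k$. For each $v$ that is not small, put $Y_v:=N'(v)$ if $v\in X_0$ and $Y_v:=N'(v)\setminus B'$ otherwise. Thus $|Y_v|\ge d/400$.

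Form a bipartite graph by joining eight copies of each such $v$ to all blocks meeting $Y_v$. Among the vertices represented by any $x\le40k$ copies, we can select $\min\{\lceil x/8\rceil,\lfloor1/p\rfloor\}\ge x/(80pk)$ vertices. By \ref{P3}, their sets $Y_v$ meet at least $c_0dx/(160pk\ell)\ge2x$ blocks, as $pk=O(1)$ and $\eta$ is small. So Lemma~\ref{lem:FFP} applies with $r=20k$.

We now \emph{treat} bad ends one at a time. We maintain a safe matching and an oriented forest $\Gamma$ of maximum in-degree at most one, whose nodes are the blocks and the protected paths. Initially neither has an edge.

To treat a bad last vertex $v$, extend the matching to two further copies of $v$. The two newly matched blocks have in-degree zero in $\Gamma$, so they lie in different components. \emph{Choose} one of them, $Q$, outside the component of the node containing $v$, and add to $\Gamma$ an edge from that node to $Q$. Pick $y\in Y_v\cap V(Q)$. Delete the current step into $y$, if there is one, and add the step $(v,y)$. Bad first vertices are treated symmetrically. Since $\Gamma$ stays a forest, no cycle is created. Neither the number of paths nor the number of bad ends increases, and no small vertex becomes an end.

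If $v\notin X_0$, then the number of bad ends decreases. Indeed, $y$ is good and so has never been treated, and $Q$ has not been chosen before. Hence $y$ has its original predecessor, which is good, or it has none.

Moreover, each vertex $v$ is treated at most twice as a last vertex. After a treatment, its successor lies in a block that is never chosen again. So $v$ can become a last vertex again only after its successor has changed. This requires $v$ to play the role of $y$ for some first vertex, which happens at most once. Symmetrically, $v$ is treated at most twice as a first vertex.

Thus eight copies suffice, and there are at most $5k+4|X_0|\le9k$ treatments. The matching never has more than $18k$ edges, so the process continues until all ends are good. The cost grows by at most $9k$.
\end{proofclaim}

We join these paths through $R_1$ by growing trees and discarding their unused branches, as in~\cite{DKN}. Join three copies of each good vertex to its neighbours in $R_1$. By \ref{P4}, Lemma~\ref{lem:FFP} applies to this bipartite graph with $r=20m$. Start with the empty matching.

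Suppose that $j$ paths remain, where $2\le j\le m$. Take as roots the last vertices of $\lfloor j/2\rfloor$ paths and the first vertices of $\lfloor j/2\rfloor$ other paths. Let $h_j$ be least such that $\lfloor j/2\rfloor2^{h_j}\ge m$. Grow disjoint complete binary trees of depth $h_j$ from the roots, finding the children of a vertex by safely matching two of its copies. This adds at most $8m$ edges to the matching. By \ref{P5}, a leaf below one of the last vertices is adjacent to a leaf below one of the first vertices. This joins two paths through $2h_j$ vertices of $R_1$. Delete all new matching edges not used by this connection.

The connections use at most $\sum_{j\le m}2\log_2(6m/j)\le9m$ matching edges in total, so the matching always has fewer than $20m$ edges. A root has at most one copy in use from an earlier connection, so three copies suffice. Hence we end with a single path $P$ with good ends that covers $V\setminus R$ and avoids $R_2$.

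Let $R^*:=V\setminus V(P)$. Then $R_2\subseteq R^*\subseteq R$ and $m=o(|R^*|)$. By \ref{P4}, a set $X\subseteq R^*$ with $|X|\le m$ has at least $(D-1)|X|$ neighbours in $R^*\setminus X$. By \ref{P5}, a larger set has at least $|R^*|-|X|-m$. Together with \ref{P5}, this shows that $G[R^*]$ is a $C$-expander. The ends of $P$ have distinct neighbours in $R_2$, so Theorem~\ref{thm:expander} completes $P$ to a Hamilton cycle. Since Claim~\ref{clm:good}, we have added at most $2|R|=o(\alpha)$ steps, which gives the required bound.
\end{proof}

\section{Proof of Theorem~\ref{thm:dirac}}

We again join the cycles given by Theorem~\ref{thm:main}. For (i), we pay one backward edge per cycle. For (ii), we assign to each vertex a real number, roughly the average cost of reaching it. We then open successive cycles at points where this number, suitably shifted, crosses an integer. The costs of the connections telescope to about $1-\delta(G)/n$ per cycle. In both parts, the last few pieces are handled by the following lemma.

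\begin{lemma}\label{lem:close}
For all $\eps>0$ and $k\in\mathbb N$ there is $K$ with the following property. Let $G$ be an oriented graph on $n\ge3$ vertices with $\delta(G)\ge(1/2+\eps)n$. If $V$ has a partition into at most $k$ paths of total cost $x$, then $G$ has a Hamilton cycle of cost at most $x+K$.
\end{lemma}

\begin{proof}
Let $1/N\ll\eps,1/k$. By Dirac's theorem, we may assume that $n$ is large in terms of $N$. Delete $N$ steps chosen independently and uniformly at random. Consider any one of the at most $2(N+k)$ resulting ends, condition on the step creating it (if any), and apply a Chernoff bound to the other steps. A union bound shows that, with positive probability, the $N$ steps are distinct, every last vertex is adjacent to at least $(1+\eps)N/2$ first vertices, and vice versa.

Define a digraph on the resulting paths, with an edge from $P$ to $P'\ne P$ if the last vertex of $P$ is adjacent to the first vertex of $P'$. All its in- and out-degrees are at least half its order. By Ghouila-Houri's theorem~\cite{GH}, it has a directed Hamilton cycle. This joins the paths using at most $N+k$ new steps.
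\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:dirac}}]
Fix an orientation of $G$.

(i) Start with the partition from Theorem~\ref{thm:main}. Suppose that a cycle $C$ has at most $\eps n$ vertices, and let $(t,s)$ be a step of $C$ of maximum cost. At least $2\eps n$ steps $(z,y)$ of the partition satisfy $y\in N(t)$ and $z\in N(s)$, so one of them lies on a cycle $C'\ne C$. Replacing $(t,s),(z,y)$ by $(t,y),(z,s)$ merges $C$ and $C'$ into a cycle of weight at most $w(C)+w(C')+1$. After at most $\alpha$ mergers, we have at most $1/\eps$ cycles of total weight at most $2\alpha$. Open them and apply Lemma~\ref{lem:close}.

\smallskip
(ii) Put $\beta:=1-\delta(G)/n$. We may assume that $n$ is large, and choose constants with
\[
1/n,\gamma\ll1/A_0\ll\eta\ll1/k_0\ll\xi\ll\zeta\ll\eps.
\]
Let $A:=A_0\log n$. The regularity lemma for digraphs~\cite{AS} gives an equipartition $V_1,\dots,V_k$ of $V$, with $1/\xi\le k\le k_0$, such that the edges directed from $V_i$ to $V_j$ form a $\xi$-regular bipartite graph for all but $\xi k^2$ pairs $(i,j)$ with $i\ne j$. Apply the Gallai--Milgram theorem to each $G[V_i]$, and cut the paths into pieces with at most $\lceil n/A\rceil$ vertices. We obtain a partition $\mathcal F$ of $V$ into at most $k_0\alpha+A$ directed paths, each inside one $V_i$. Below, $x^+$ and $x^-$ refer to $\mathcal F$.

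For $y\in N(v)$, put $p_v(y):=c(v,y)$ and $q_v(y):=c(y,v)$. For $y\notin N(v)$, define these numbers as follows.
\begin{itemize}
\item $p_v(y)$ is the least $j$ for which at least $\eta n$ steps $(x^-,x)$ of $\mathcal F$ satisfy $x\in N(v)$, $x^-\in N(y)$ and $c(v,x)+c(x^-,y)\le j$.
\item $q_v(y)$ is the least $j$ for which at least $\eta n$ steps $(x,x^+)$ of $\mathcal F$ satisfy $x\in N(v)$, $x^+\in N(y)$ and $c(y,x^+)+c(x,v)\le j$.
\end{itemize}
We call these steps the \emph{witnesses} for $p_v(y)$ and $q_v(y)$. By the minimum degree condition, all the values lie in $\{0,1,2\}$. Let $\bar p(v)$ and $\bar q(v)$ be the averages of $p_v(y)$ and $q_v(y)$ over $y\in V$.

\begin{claim}\label{clm:average}
For every $v\in V$, we have $\bar p(v)+\bar q(v)\le1+\beta+\eps/4$.
\end{claim}

\begin{proofclaim}
Consider the pairs $(x,y)$ with $x\in N(v)\cap N(y)$. Given such a pair, let $x\in V_i$, $y\in V_j$, $a:=c(v,x)$ and $a':=c(x,y)$. Let $X:=\{x'\in V_i\cap N(v):c(v,x')=a\}$, and let $H$ consist of the adjacent pairs in $V_i\times V_j$ of cost $a'$. Discard $(x,y)$ if $i=j$, if $H$ is not $\xi$-regular, if $H$ has density less than $\zeta$, or if $|X|<\zeta|V_i|$. This discards at most $(4\zeta+O(\xi))n^2$ pairs.

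For any other pair, the sets $X^-$ and $X^+$ of predecessors and successors of $X$ are subsets of $V_i$ of size at least $\zeta|V_i|/2$. By regularity, all but $2\xi|V_j|$ vertices of $V_j$ have at least $\eta n$ $H$-neighbours in each of them. Discard $(x,y)$ also if $y$ is one of the exceptions. In total, at most $5\zeta n^2$ pairs are discarded.

Every $y$ is the second vertex of at least $2\eps n$ pairs. So all but $\eps n/8$ vertices $y$ are the second vertex of a surviving pair. If such a $y$ is not in $N(v)$, then $p_v(y)\le a+a'$ and $q_v(y)\le(1-a')+(1-a)$. Thus $p_v+q_v$ equals $1$ on $N(v)$ and is at most $2$ elsewhere, except at no more than $\eps n/8$ vertices, where it is at most $4$. The claim follows.
\end{proofclaim}

For $t,s\in V$, call a step $(z,y)$ of $\mathcal F$ \emph{cheap for $(t,s)$} if
\[
p_t(y)+q_s(z)\le\bar p(t)+\bar q(s)+\eps/4.
\]
The left side sums to at most $(\bar p(t)+\bar q(s))n$ over all steps, and $\bar p(t)+\bar q(s)\le4$. So at most $4n/(4+\eps/4)$ steps are not cheap, and at least $\eta n$ are cheap.

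We have now specified at most $3n^2$ sets of witnesses or cheap steps, each of size at least $\eta n$. Keep each path of $\mathcal F$ independently with probability $\mu:=\eps/(40k_0)$. As each path has at most $n/A$ steps, a given set retains fewer than $\mu\eta n/2$ steps with probability at most $e^{-\mu\eta A/8}\le n^{-3}$. By Markov's inequality, there is therefore a family $\mathcal F'\subseteq\mathcal F$ of at most $\eps\alpha/10+A$ paths that contains at least $\mu\eta n/2$ steps of each set.

Apply Theorem~\ref{thm:main} to the vertices not covered by $\mathcal F'$, obtaining cycles $C_1,\dots,C_m$ with $m\le\alpha$. Put $\theta:=\beta+\eps/2$ and $g_j(v):=\lfloor\bar q(v)+j\theta\rfloor$. Open $C_j$ into a path $P_j$ by Lemma~\ref{lem:open} with $g=g_j$. List the paths of $\mathcal F'$ as $P_{m+1},\dots,P_M$, and let $P_j$ run from $s_j$ to $t_j$.

For $j=1,\dots,M-1$ in turn, we \emph{connect} $t:=t_j$ to $s:=s_{j+1}$ as follows. Delete a step $(z,y)$ that is cheap for $(t,s)$. If $y\in N(t)$, add $(t,y)$. Otherwise, delete a witness $(x^-,x)$ for $p_t(y)$ and add $(t,x)$ and $(x^-,y)$. Similarly, if $z\in N(s)$, add $(z,s)$. Otherwise, delete a witness $(u,u^+)$ for $q_s(z)$ and add $(z,u^+)$ and $(u,s)$. The result is a partition into paths and cycles in which the ends $t,s$ are used up and the other ends are unchanged. The cost grows by at most $p_t(y)+q_s(z)\le4$.

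Let $\ell:=\mu\eta n/50$. In each connection, we choose the deleted steps among the steps of $\mathcal F'$ that are still present. We also require them to be at distance more than $\ell$ from $t$, from $s$ and from each other, measured along the current paths and cycles. This is possible, as at most $3M+6(2\ell+2)<\mu\eta n/2$ steps are excluded at each choice.

By induction, every cycle has at least $\ell$ vertices. Indeed, a new cycle contains the second vertex of a step just deleted. From there it follows an old path or cycle until it reaches $t$ or a step just deleted. This segment either has length more than $\ell$ or covers a whole old cycle. So we finish with one path and at most $50/(\mu\eta)$ cycles.

It remains to add up the costs. By Claim~\ref{clm:average}, for $j<m$ the $j$th connection costs at most
\[
1+\theta+\bar q(s_{j+1})-\bar q(t_j)<2+g_{j+1}(s_{j+1})-g_j(t_j).
\]
Being an integer, this cost is at most $1+g_{j+1}(s_{j+1})-g_j(t_j)$. By Lemma~\ref{lem:open}, the paths $P_1,\dots,P_m$ and the connections between them cost at most
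\[
\sum_{j=1}^m\big(\sigma^-(P_j)+1+g_j(s_j)-g_j(t_j)\big)-1-g_1(s_1)+g_m(t_m)\le\alpha+\theta\alpha+1.
\]
The paths of $\mathcal F'$ are directed, and the other connections cost at most $4(\eps\alpha/10+A)$. Opening the remaining cycles and applying Lemma~\ref{lem:close}, we obtain a Hamilton cycle of cost at most $(1+\beta+\eps)\alpha+O(\log n)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:general}}

Fix an orientation of $G$. The plan is to split almost all of $V$ into sets that can be traversed cheaply between any prescribed ends, and to use Hamiltonicity only to move between these sets. Call $U\subseteq V$ \emph{$m$-linkable} if the following holds. Whenever $\{x_1,y_1\},\dots,\{x_k,y_k\}$ are disjoint subsets of $U$, with $k\le\alpha$ and $x_j\ne y_j$ for at least one $j$, there is a partition of $U$ into $k$ paths of total cost at most $m$, the $j$th running from $x_j$ to $y_j$. We call the $x_j$ and $y_j$ \emph{terminals}.

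We use the theorem of Chv\'atal and Erd\H os~\cite{CE} that, in a graph whose connectivity exceeds its independence number, any two vertices are joined by a Hamilton path. The next lemma uses the edge exchange from their proof.

\begin{lemma}\label{lem:skeleton}
Let $G$ be Hamiltonian, and let $S,U_1,\dots,U_r$ partition $V$, where each $U_i$ is $m_i$-linkable and $|U_i|>\alpha$. Then $G$ has a Hamilton cycle of cost at most $|S|+r\alpha+\sum_im_i$.
\end{lemma}

\begin{proof}
If $U_1=V$, take the two vertices of an edge as terminals. Otherwise, let $G^*$ be the underlying graph of $G$ with each $U_i$ made into a clique. Choose a Hamilton cycle $C$ of $G^*$ with as many edges inside the sets $U_i$ as possible.

If more than $\alpha$ steps of $C$ enter some $U_i$ from outside, then two of them, $(x^-,x)$ and $(y^-,y)$, have $x^-$ and $y^-$ adjacent. Replacing them by the edges $\{x^-,y^-\}$ and $\{x,y\}$ contradicts the choice of $C$. So $C$ meets each $U_i$ in at most $\alpha$ paths, not all of them single vertices. Replace these by paths of $G$ with the same ends, covering $U_i$ at cost at most $m_i$. Every other step ends in $S$ or enters some $U_i$.
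\end{proof}

\begin{lemma}\label{lem:linkable}
If $H=G[U]$ is $12\alpha^2$-connected and $a=\alpha(H)$, then $U$ is $41\alpha^2a$-linkable.
\end{lemma}

\begin{proof}
Let $T$ be the set of terminals. A connected graph with independence number at most $a$ has a connected dominating set of size less than $2a$~\cite{DM}. So for $i=1,\dots,3\alpha$, we can choose such a set $D_i$ in $H-(T\cup D_1\cup\dots\cup D_{i-1})$. Let $D:=\bigcup_iD_i$, so that $|T\cup D|\le8\alpha a$. For each vertex of $T\cup D$, choose $4\alpha$ neighbours in $U\setminus(T\cup D)$, and let $Y$ be the set of all chosen vertices. Then $|T\cup D\cup Y|\le40\alpha^2a$. Partition the rest of $U$ into at most $a$ directed paths.

For each $j$ with $x_j\ne y_j$, choose neighbours $x_j',y_j'\in Y$ of $x_j,y_j$ respectively, all distinct. The $j$th path will begin with $x_j,x_j'$ and finish with $y_j',y_j$. One of these paths will also visit all the directed paths in turn. This leaves at most $2\alpha$ gaps to fill, each between two vertices outside $T\cup D$. Fill all but one of the gaps by paths inside distinct sets $D_i$.

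Let $X\subseteq D\cup Y$ be the set of unused vertices. It contains at least $\alpha+1$ whole sets $D_i$, and every vertex of $D$ has at least $2\alpha$ neighbours in $X\cap Y$. After deleting any $\alpha$ vertices from $X$, some $D_i$ is intact and dominates $Y$, and every remaining vertex of $D$ still has a neighbour in $X\cap Y$. Hence $G[X]$ is $(\alpha+1)$-connected. The two vertices at the last gap have distinct neighbours in $X$, so we can fill it by a Hamilton path of $G[X]$. Every backward step ends in $T\cup D\cup Y$ or at the first vertex of one of the directed paths.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:general}}]
(i) Start with $S=\emptyset$. While some component of $G-S$ is not $12\alpha^2$-connected, add at most $12\alpha^2$ of its vertices to $S$ so that it becomes disconnected or disappears. The components that occur during this process form a rooted forest under inclusion, in which every non-leaf has at least two children. The leaves are disjoint and pairwise non-adjacent, so there are at most $\alpha$ of them. Hence there are at most $2\alpha$ rounds, and $|S|\le24\alpha^3$. The independence numbers of the final components sum to at most $\alpha$. Lemmas~\ref{lem:skeleton} and~\ref{lem:linkable} give a Hamilton cycle of cost at most $24\alpha^3+\alpha^2+41\alpha^3\le66\alpha^3$.

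\smallskip
(ii) Let $\gamma\ll1/K_0\ll\eps$. We may assume that $\alpha\le\gamma n$, as otherwise every Hamilton cycle has cost at most $\alpha/\gamma$. Let $R$ be a random set of $\rho:=\lceil K_0\alpha\rceil$ vertices. Call a vertex \emph{good} if it has at least $\eps\rho/2$ neighbours in $R$, and \emph{bad} otherwise. By the Chernoff and Markov inequalities, we can fix $R$ so that all its vertices are good and the set $B$ of bad vertices has size at most $2e^{-\eps\rho/10}n$.

Let $\kappa:=\lfloor\eps^2\rho/100\rfloor$. Starting from $G[R]$, repeatedly delete a set of fewer than $\kappa$ vertices that disconnects a component. During the first $4/\eps$ rounds the minimum degree stays above $\eps\rho/3$, so there are fewer than $3/\eps$ components. The process therefore stops within this time, leaving $\kappa$-connected components $R_1,\dots,R_r$ with $r\le3/\eps$.

Every good vertex has at least $\eps\rho/(3r)\ge\kappa$ neighbours in some $R_i$. Accordingly, partition the good vertices into sets $U_i\supseteq R_i$. Then add each bad vertex to a set $U_i$ in which it has at least $\eps^2n/6$ good neighbours. By Lemma~\ref{lem:skeleton}, it suffices to show that each $U_i$ is $2\rho$-linkable.

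Given terminals in $U_i$, choose $x_j',y_j'$ as in Lemma~\ref{lem:linkable}, now among the good non-terminal vertices of $U_i$. Let $T$ consist of these vertices and the terminals. Partition $U_i\setminus(R_i\cup T)$ into at most $\alpha$ directed paths. Put $\ell:=\lfloor\eps^2n/(100\alpha)\rfloor$, and note that $2|B|<\ell$. Cutting as in Claim~\ref{clm:good}, and only between good vertices, we obtain $O(\alpha/\eps^2)$ blocks with at most $2\ell$ vertices each and at most $2\alpha$ bad ends in total.

For each bad last vertex $v$ in turn, choose a neighbour $y$ with a good predecessor, in a block that has no bad end and has not been chosen before. This is possible, as at most $8\alpha\ell+|B|+\rho+O(\alpha/\eps^2)<\eps^2n/6$ vertices of $U_i$ are unsuitable. Replace $(y^-,y)$ by $(v,y)$; this creates no cycle. Treat bad first vertices symmetrically.

We now have $O(\alpha/\eps^2)$ gaps to fill, each between two good vertices. While fewer than $\kappa/2$ vertices of $R_i$ are used, the unused ones induce a $(\kappa/2)$-connected graph, whose diameter is at most $6\rho/\kappa=O(\eps^{-2})$. So we can fill all gaps but one through $R_i$, using $O(\alpha/\eps^4)<\kappa/2$ of its vertices, including those in $T$. As $\kappa/2>\alpha$, the Chv\'atal--Erd\H os theorem fills the last gap with the rest of $R_i$. The total cost is at most $\rho+O(\alpha/\eps^2)\le2\rho$.
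\end{proof}

\section{Concluding remarks}

We have shown that $b(G)$ is linear in $\alpha(G)$ for random graphs and for dense Hamiltonian graphs. For arbitrary Hamiltonian graphs our bound is only cubic, and we expect that this can be improved.

\begin{conjecture}
There is a constant $K$ such that $b(G)\le K\alpha(G)$ for every Hamiltonian graph $G$.
\end{conjecture}

By Theorem~\ref{thm:main}, the analogous statement for cycle partitions holds with $K=1$. A natural first case of the conjecture is that of graphs whose connectivity is at least their independence number.

Theorem~\ref{thm:dirac} does not recover the exact bound of Theorem~\ref{thm:FL} when $\alpha(G)$ is close to $n-\delta(G)$, and a common strengthening would be interesting. In particular, does every graph satisfying Dirac's condition have $b(G)\le\frac32\alpha(G)+O(1)$? By Construction~\ref{con:sharp}, the factor $3/2$ could not be reduced.

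\end{document}
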